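\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cc}{\mathtt{cc}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{%
  \begin{minipage}{0.97\textwidth}\textsc{#1}\\
  \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{Connectivity problems parameterized by treewidth:\\
a short proof via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Nederlof, Pilipczuk, Pilipczuk, van Rooij and Wojtaszczyk gave Monte
Carlo algorithms running in time $3^t n^{O(1)}$, $4^t n^{O(1)}$ or
$6^t n^{O(1)}$ for thirteen connectivity problems on graphs given with a tree
decomposition of width $t$. We give a short proof of their whole theorem, with
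the same bases.

Each problem is restated as the task of making local choices that together form
a spanning tree of an auxiliary graph. One algorithm solves all such tasks, and
the base of its running time can be read off from the choices. The proof needs
no fast convolutions and no problem-specific recurrences. A single reduction
covers paths, cycles, cycle covers and trees with a prescribed number of leaves,
both directed and undirected.
\end{abstract}

\section{Introduction and notation}

Graph problems whose constraints are local can usually be solved in
$c^t n^{O(1)}$ time on an $n$-vertex graph with a tree decomposition of width
$t$. Cygan et al.~\cite{cc} discovered that the same holds, with randomization
and with small $c$, for many problems that ask for a connected solution. Their
Cut\&Count technique rests on a simple fact: the number of ways to distribute
the components of a graph over two sides, with one vertex kept on the left, is
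odd exactly when the graph is connected.

The way from this fact to their main theorem is long. It goes through twelve
dynamic programs, and five fast convolution routines are needed to keep the join
bags within the claimed time. In this paper we apply the fact once, to an
auxiliary graph in which the degree and domination constraints have also become
part of a spanning tree condition. What is left is a sum that can be evaluated
by the distributive law.

\subsection{Our results}

We give a new proof of the main theorem of \cite{cc} (Theorem~1.2 there). The
problems are defined in Sections~\ref{sec:technique} and~\ref{sec:applications}.

\begin{theorem}\label{thm:main}
Given a tree decomposition of width $t$ of the input graph (of the underlying
undirected graph, if the input is directed), the following problems have Monte
Carlo algorithms running in $q^t n^{O(1)}$ time.
\begin{enumerate}
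\item With $q=3$: \textsc{Steiner Tree}, \textsc{Feedback Vertex Set} and
\textsc{Connected Vertex Cover}.
\item With $q=4$: \textsc{Connected Dominating Set}, \textsc{Connected Feedback
Vertex Set}, \textsc{Connected Odd Cycle Transversal}, \textsc{Exact $k$-Leaf
Spanning Tree}, \textsc{Maximum Full Degree Spanning Tree}, \textsc{Graph Metric
TSP}, and the undirected versions of \textsc{Min Cycle Cover}, \textsc{Longest
Path} and \textsc{Longest Cycle}.
\item With $q=6$: \textsc{Exact $k$-Leaf Outbranching} and the directed versions
of \textsc{Min Cycle Cover}, \textsc{Longest Path} and \textsc{Longest Cycle}.
\end{enumerate}
This includes \textsc{Hamiltonian Path}, \textsc{Hamiltonian Cycle}, and the
minimum and maximum versions of the two leaf problems. A no-instance is always
rejected, and a yes-instance is accepted with probability at least $1/2$.
\end{theorem}

The only algorithm in the proof is that of Theorem~\ref{thm:scheme}. In it, each
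vertex picks a label, and a label with $j$ \emph{pins} contributes $2^j$ to the
base. The three bases arise as $3=2+1$, as $4=2+2=2+1+1=2^2$, and as $6=2^2+2$.
Apart from elementary graph theory, the only result used without proof is the
Schwartz--Zippel lemma.

\subsection{Previous work}

Several ingredients come from \cite{cc}, and we prove what we need of them: the
parity of cuts, markers, the recognition of forests by counting edges, and the
idea of counting trees together with a subset of their leaves. That paper also
mentions polynomial identity testing as an alternative to the Isolation Lemma.
The cut count is the two-state case of the identity of Fortuin and
Kasteleyn~\cite{fk}. The extra vertex that turns a forest into a tree is used by
Bodlaender et al.~\cite{bckn}, who obtain deterministic algorithms with larger
bases. Inclusion--exclusion over leaves was used by Bj\"orklund and
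Husfeldt~\cite{bh} to extract cycle covers from functional graphs, and by
Bj\"orklund, Kaski and Koutis~\cite{bkk} to extract Hamiltonian paths from
outbranchings. Lemma~\ref{lem:elim} is standard variable
elimination~\cite{dechter}.

Earlier uniform treatments either lose the bases or concern only the join bags.
The logic of Pilipczuk~\cite{pil} expresses all the problems above, but gives
much larger bases. Van Rooij~\cite{rooij} and Brand et al.~\cite{bclp} give
general methods for the convolutions, which leave the individual dynamic
programs in place.

The closest work concerns treedepth, where the state of a vertex has to be fixed
once and for all, as it is here. Hegerfeld and Kratsch~\cite{hk} treat five of
the vertex subset problems in this way, with the bases of
Theorem~\ref{thm:main}. Nederlof et al.~\cite{npsw} treat the undirected path and
cycle problems with base $5$, and Kratsch~\cite{kratsch} reaches base $4$ by
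inclusion--exclusion over pairs of matchings. For those problems, then, it was
implicitly known that convolutions can be avoided. Our contribution is the single
spanning tree problem that gives every base in Theorem~\ref{thm:main}, together
with the reductions to it, above all the one in Section~\ref{sec:functional}.

\subsection{Consequences for treedepth}

An \emph{elimination forest} of depth $d$ is a rooted forest on the vertices of
the graph, with at most $d$ vertices on any root--leaf path, in which one end of
every edge is an ancestor of the other. The proof also gives the following (see
Section~\ref{sec:conclusions}).

\begin{corollary}\label{cor:td}
Given an elimination forest of depth $d$, each problem of Theorem~\ref{thm:main}
can be solved in $q^d n^{O(1)}$ time and polynomial space, with the same $q$ and
the same error guarantee.
\end{corollary}

This contains the bounds of \cite{hk,kratsch}. We do not know of an earlier
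statement of the other cases with these bases.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} contains two standard lemmas.
Section~\ref{sec:technique} presents the algorithm and two examples.
Section~\ref{sec:applications} derives the rest of Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusions} proves Corollary~\ref{cor:td} and lists some
questions.

\section{Preliminaries and notation}\label{sec:preliminaries}

\subsection{Notation}

The input is a simple graph or digraph $G=(V,E)$ with $n=|V|$, and an integer
$k$. A digraph may contain two opposite edges. We assume $n\ge2$ and $k\ge1$, as
the other cases are trivial. Some of our reductions add a loop. We write $\cc(H)$
for the number of connected components of $H$. A multigraph that contains a loop
or two parallel edges is not a tree.

All algorithms have the one-sided error of Theorem~\ref{thm:main}. This error
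bound is preserved when we run polynomially many tests and accept if any of them
accepts. In particular we may \emph{guess} a vertex or an edge, and a problem
with ``exactly $k$'' also solves its variants with ``at most $k$'' and ``at
least $k$''.

\subsection{Treewidth}

A \emph{tree decomposition} of $G$ is a tree whose nodes are subsets of $V$,
called \emph{bags}. The ends of each edge lie in a common bag, and the bags
containing any given vertex form a nonempty subtree. The \emph{width} is the
largest size of a bag minus one. As usual, there are $n^{O(1)}$ bags.

\begin{lemma}\label{lem:elim}
Let $Q$ be a set of size $q$, and let $\varphi_1,\dots,\varphi_N$ be functions
from $Q^V$ to a commutative ring. Suppose that each depends only on the
coordinates in one bag of a given tree decomposition of width $t$, and is given
as a table. Then $\sum_{s\in Q^V}\prod_i\varphi_i(s)$ can be computed with
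$q^{t+1}(N+n)^{O(1)}$ ring operations. Every intermediate value is a sum of
products of entries of distinct tables.
\end{lemma}

\begin{proof}
Assign each function to such a bag. Let $B$ be a leaf bag and $B'$ its
neighbour, with $B'=\emptyset$ if $B$ is the last bag. The vertices of
$B\setminus B'$ lie in no other bag, so only the functions assigned to $B$ depend
on them. Replace these functions by their product, summed over the coordinates
in $B\setminus B'$. The result depends only on $B\cap B'$. Assign it to $B'$,
delete $B$, and repeat. Each step goes once through $Q^B$ and preserves the total
sum, and the last step outputs it.
\end{proof}

\subsection{Polynomial identity testing}

\begin{lemma}[Schwartz~\cite{schwartz}, Zippel~\cite{zippel}]\label{lem:sz}
A nonzero polynomial of total degree at most $D$ over a finite field $K$ vanishes
at a uniformly random point with probability at most $D/|K|$.
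\end{lemma}

\section{Wiring schemes: Illustration of the technique}\label{sec:technique}

The \emph{sites} of $G$ are its vertices and its edges. A \emph{wiring scheme} on
$G$ consists of the following data.
\begin{itemize}
\item A set of \emph{labels}, each with a set of \emph{pins}. A vertex with a
given label gets its own copies of these pins. There is also one global point,
the \emph{ground}, which is not a pin.
\item For every site and every labelling of its one or two vertices, a list of
\emph{options}. An option has a \emph{weight} and adds some \emph{wires}. A wire
joins two pins of the vertices of the site, or \emph{grounds} one such pin, that
is, joins it to the ground. An empty list forbids the labelling.
\end{itemize}
Weights are polynomials over $\mathbb F_2$ in three variables $z_1,z_2,z_3$,
called \emph{counters}, and in any number of other variables, called \emph{tags}.
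The numbers of labels, of pins per label, of options per list and of wires per
option are bounded by constants, and so are the degree and the number of terms of
each weight. The \emph{base} of the scheme is
\[
 q=\sum_{\text{labels }\lambda}2^{\,\text{number of pins of }\lambda}.
\]

A \emph{configuration} $C$ picks a label for every vertex and then an option for
every site. Its weight $w(C)$ is the product of the weights of these options. Let
$H_C$ be the multigraph whose vertices are the pins and the ground and whose
edges are the wires. We call $C$ \emph{valid} if $H_C$ is a tree, and put
\[
 P=\sum_{C\text{ valid}}w(C).
\]
A monomial in the counters \emph{occurs} in $P$ if its coefficient, which is a
polynomial in the tags, is nonzero.

\begin{theorem}\label{thm:scheme}
Given a wiring scheme of base $q$ on $G$, a tree decomposition of $G$ of width
$t$ and a monomial in the counters, a Monte Carlo algorithm decides in
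$q^t n^{O(1)}$ time whether the monomial occurs in $P$.
\end{theorem}

\begin{proof}
\textbf{The Cut part.}
A \emph{state} of a vertex is a label together with a bit for each of its pins.
The set $Q$ of states has size $q$. The ground always has bit $0$. Let $\xi$ be a
new variable. For a site $e$ and $s\in Q^V$ put
\[
 \varphi_e(s)=\xi^{-\nu}\sum_{o}w(o)\,\xi^{\,\text{number of wires of }o}.
\]
Here $o$ ranges over those options of $e$, under the labels given by $s$, in
which every wire joins two equal bits. The number $\nu$ is the number of pins of
$e$ if $e$ is a vertex, and $0$ if $e$ is an edge.

Expand $\sum_s\prod_e\varphi_e(s)$. A configuration $C$ appears once for every
choice of bits that is constant on each component of $H_C$. The component of the
ground has bit $0$, and the others are free. Hence
\begin{equation}\label{eq:sum}
 \sum_{s\in Q^V}\prod_e\varphi_e(s)
 =\sum_C 2^{\cc(H_C)-1}\,w(C)\,
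   \xi^{\,\text{wires}(C)-\text{pins}(C)} .
\end{equation}
In characteristic two, only the terms with $H_C$ connected remain. A connected
$H_C$ is a tree exactly when it has as many wires as pins. So $P$ is the
coefficient of $\xi^0$ in~\eqref{eq:sum}.

\medskip\noindent\textbf{The Count part.}
There are $O(n^2)$ sites, so $P$ has degree at most $D=O(n^2)$. Construct a field
$K$ of characteristic two with $2D\le|K|\le4D$, by exhaustive search for an
irreducible polynomial. Replace the tags by independent uniform elements of $K$.
Each $\varphi_e$ depends only on the states of the vertices of $e$, so
Lemma~\ref{lem:elim} evaluates~\eqref{eq:sum} in
$K[z_1,z_2,z_3,\xi,\xi^{-1}]$. All exponents that arise have absolute value
$O(n^2)$, so a ring operation takes polynomial time. Accept if the given
monomial, times $\xi^0$, has a nonzero coefficient. If the monomial does not
occur in $P$, we never accept. If it does, we accept with probability at least
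$1/2$ by Lemma~\ref{lem:sz}.
\end{proof}

Many applications need no weights, only a set of \emph{counted} labels.

\begin{corollary}\label{cor:decision}
In the same time one can decide whether there is a valid configuration in which
exactly $k$ vertices have a counted label.
\end{corollary}

\begin{proof}
Give every option in every list its own tag as its weight. Multiply the weight by
$z_1$ if the option belongs to a vertex with a counted label. Distinct
configurations now have distinct monomials, so nothing cancels in $P$. Test
whether $z_1^k$ occurs.
\end{proof}

When we describe a scheme, each site by default has one option, with weight $1$
and no wires. ``May'' offers additional options, and ``must'' makes a wire
compulsory. We use the following observation throughout. If the pins fall into
classes and no wire joins two different classes, then $H_C$ is a tree if and only
if each class forms a tree together with the ground. In particular, \emph{a pin
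that can be wired only to the ground has to be grounded exactly once}.

\subsection{Steiner Tree}\label{sec:steiner}

\defproblem{Steiner Tree}{An undirected graph $G$, terminals $T\subseteq V$ and
an integer $k$.}{Is $T$ contained in a set $X$ of $k$ vertices with $G[X]$
connected?}

We use two labels, which will return later. The label \emph{plain} has no pins.
The label \emph{chosen} has one pin $a_v$ and obeys these rules. A guessed vertex
$r$ must be chosen and must ground $a_r$. An edge $uv$ with both ends chosen may
wire $a_u$ to $a_v$.

Let $X$ be the set of chosen vertices. Their pins form a tree with the ground
exactly when the wired edges form a spanning tree of $G[X]$. This can be arranged
if and only if $G[X]$ is connected. Forbid plain terminals, count the chosen
vertices, and apply Corollary~\ref{cor:decision}. The base is $2+1=3$.

\subsection{Marked Functional Subgraph}\label{sec:functional}

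The next problem will give all the results on paths, cycles and leaves. Here $G$
is directed or undirected and may have loops. An \emph{arc} is an edge with a
direction. An undirected edge other than a loop gives two arcs, and any other
edge gives one.

A set $F$ of arcs coming from distinct edges is \emph{functional} if every vertex
in the set $V(F)$ of their ends is the head of exactly one of them. Then
$|V(F)|=|F|$, and walking backwards along $F$ from any vertex of $V(F)$ leads
into a directed cycle. A \emph{leaf} is a vertex of $V(F)$ that is not a tail.
Given $S\subseteq E$, we call $(F,M)$ a \emph{marked pair} if $F$ is functional,
$M\subseteq F$ contains an arc of every directed cycle of $F$, and all arcs of
$M$ come from edges in $S$.

\defproblem{Marked Functional Subgraph}{A graph or digraph $G$, a set
$S\subseteq E$ and integers $\ell,m,p$.}{Is there a marked pair $(F,M)$ with
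$|F|=\ell$, $|M|=m$ and exactly $p$ leaves?}

\noindent\textbf{The scheme.}
There are two labels. An \emph{outer} vertex $v$ has one pin $b_v$, which it may
ground itself. An \emph{inner} vertex $v$ has a pin $a_v$ and, in the directed
case only, also a pin $b_v$. So the base is $2+2=4$ for graphs and $4+2=6$ for
digraphs.

An edge $e$ may be \emph{used} as an arc $(u,v)$ whose tail $u$ is inner. If
$e\in S$, the arc may in addition be \emph{marked}. A used arc does the
following.
\begin{itemize}
\item If $b_v$ exists, the arc grounds $b_v$.
\item If $a_v$ exists, the arc grounds $a_v$ when marked, and wires $a_v$ to
$a_u$ when unmarked.
\end{itemize}
Its weight is $z_1z_2\,y_{(u,v)}$ when marked and $z_1x_e$ when unmarked,
multiplied by $1+z_3$ if $v$ is outer. In the undirected case, the two directions
of an unmarked edge between inner vertices have the same wire and the same
weight. We list them as a single \emph{undirected option}.

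\begin{lemma}\label{lem:bijection}
The valid configurations are in bijection with the triples $(F,M,L)$ in which
$(F,M)$ is a marked pair and $L$ is a set of leaves of $F$. The configuration of
$(F,M,L)$ uses the arcs of $F$ and marks those of $M$. Its inner vertices are
$V(F)\setminus L$, and the vertices outside $V(F)$ ground themselves.
\end{lemma}

\begin{proof}
A configuration is valid if and only if (i) every pin $b_v$ is grounded exactly
once, and (ii) the pins $a_v$ form a tree with the ground.

Take a triple $(F,M,L)$. All tails are inner, so the statement does describe a
configuration. It satisfies (i), because $b_v$ is grounded by the arc entering
$v$ if $v\in V(F)$, and by $v$ otherwise. There is one wire for each pin $a_v$,
supplied by the arc entering $v$. Walking backwards from $v$ we eventually meet a
marked arc, so these wires lead from $a_v$ to the ground. This gives (ii). It
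also shows that unmarked arcs between inner vertices point away from the ground.
Hence the directions of the undirected options can be recovered, and the map is
injective.

Conversely, take a valid configuration, and direct every undirected option away
from the ground in the tree of (ii). Let $F$ be the used arcs, $M$ the marked
ones, and $L$ the outer vertices that do not ground themselves. By (i), a vertex
that grounds itself meets no arc, and every other vertex with a pin $b_v$ is
entered by exactly one arc. This leaves the inner vertices of the undirected
case. Such a vertex $v$ is also entered by exactly one arc, namely the one that
supplies the first wire on the path from $a_v$ to the ground. So $F$ is
functional, and $V(F)$ consists of $L$ and the inner vertices. Since tails are
inner, $L$ consists of leaves, and a directed cycle of $F$ has only inner
vertices. By (ii), such a cycle contains a marked arc. Thus $(F,M,L)$ is a triple
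as required, and its configuration is the given one.
\end{proof}

\begin{theorem}\label{thm:functional}
\textsc{Marked Functional Subgraph} has a Monte Carlo algorithm running in
$4^t n^{O(1)}$ time on graphs and in $6^t n^{O(1)}$ time on digraphs.
\end{theorem}

\begin{proof}
Let $p(F)$ be the number of leaves of $F$. In characteristic two, summing over
the sets $L$ of leaves gives
\[
 \sum_L(1+z_3)^{|L|}=(2+z_3)^{p(F)}=z_3^{p(F)} .
\]
Therefore, by Lemma~\ref{lem:bijection},
\[
 P=\sum_{(F,M)}z_1^{|F|}z_2^{|M|}z_3^{p(F)}
   \prod_{e\in F\setminus M}x_e\prod_{\alpha\in M}y_\alpha ,
\]
where in $x_e$ an arc is identified with its edge. The product of tags determines
the configuration of $(F,M,\emptyset)$, and hence $(F,M)$. So no two terms
cancel, and the answer is yes if and only if $z_1^\ell z_2^mz_3^p$ occurs in $P$.
Apply Theorem~\ref{thm:scheme}.
\end{proof}

\section{Applications to the other problems}\label{sec:applications}

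\subsection{Feedback Vertex Set}\label{sec:fvs}

\defproblem{Feedback Vertex Set}{An undirected graph $G$ and an integer $k$.}{Is
there a set $X$ of $k$ vertices such that $G-X$ is a forest?}

The label \emph{forest} has one pin $f_v$, which $v$ may ground. An edge $uv$
whose ends both have this label must wire $f_u$ to $f_v$. If the vertices with
this label induce a cycle, so do the wires. If they induce a forest, grounding
one vertex in each component gives a tree. Use the labels forest and plain, count
the plain vertices, and apply Corollary~\ref{cor:decision}. The base is $2+1=3$.

\subsection{Connected vertex subset problems}

\defproblem{Connected Vertex Cover / Dominating Set / Odd Cycle Transversal /
Feedback Vertex Set}{An undirected graph $G$ and an integer $k$.}{Is there a set
$X$ of $k$ vertices with $G[X]$ connected such that, respectively, $G-X$ has no
edges / every vertex outside $X$ has a neighbour in $X$ / $G-X$ is bipartite /
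$G-X$ is a forest?}

In all four problems $X$ is the set of chosen vertices, with the rules of
Section~\ref{sec:steiner}. We count these vertices and apply
Corollary~\ref{cor:decision}. The other vertices are labelled as follows.
\begin{itemize}
\item \emph{Vertex cover.} They are plain, and an edge with two plain ends is
forbidden. The base is $2+1=3$.
\item \emph{Dominating set.} They have a label with one pin $b_v$, which any edge
from $v$ to a chosen vertex may ground. The pin can be grounded exactly once if
and only if $v$ has a neighbour in $X$. The base is $2+2=4$.
\item \emph{Odd cycle transversal.} They are red or blue, with no pins, and an
edge with two red or two blue ends is forbidden. The base is $2+1+1=4$.
\item \emph{Feedback vertex set.} They have the label forest of
Section~\ref{sec:fvs}. The base is $2+2=4$.
\end{itemize}
No wire joins pins of different labels, so the condition on $X$ and the condition
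on $V\setminus X$ are enforced independently.

\subsection{Min Cycle Cover and Longest Cycle}

\defproblem{Min Cycle Cover / Longest Cycle}{A graph or digraph $G$ and an
integer $k$.}{Can $V$ be covered by at most $k$ vertex-disjoint (directed)
cycles? / Does $G$ have a (directed) cycle with $k$ edges?}

If a functional set $F$ has no leaves, then its $|F|$ vertices all have outdegree
at least one, and hence exactly one. So these sets are precisely the unions of
vertex-disjoint directed cycles. In an undirected graph they are the families of
vertex-disjoint cycles, each with a direction. With $S=E$, such a set has a
marking $M$ of size $m\le|F|$ if and only if it has at most $m$ cycles. Apply
Theorem~\ref{thm:functional} with $(\ell,m,p)=(n,\min(k,n),0)$ for \textsc{Min
Cycle Cover}, and with $(\ell,m,p)=(k,1,0)$ for \textsc{Longest Cycle}.
\textsc{Hamiltonian Cycle} is the case $k=n$ of the latter.

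\subsection{Longest Path, Exact $k$-Leaf Outbranching and Spanning Tree}

An \emph{out-tree} rooted at $r$ is a tree containing $r$ with all edges directed
away from $r$. Its leaves are its vertices of outdegree zero. The leaves of an
undirected tree are its vertices of degree one.

\defproblem{Longest Path / Exact $k$-Leaf Outbranching / Exact $k$-Leaf Spanning
Tree}{An integer $k$ and, respectively, a graph or digraph / a digraph with a
vertex $r$ / an undirected graph.}{Is there a (directed) path with $k$ edges / a
spanning out-tree rooted at $r$ with exactly $k$ leaves / a spanning tree with
exactly $k$ leaves?}

Add a loop at a vertex $r$, let $S$ consist of this loop, and set $m=1$. In a
marked pair the loop is then the only directed cycle, so every backward walk ends
at $r$. Thus the sets $F$ in question are exactly the out-trees rooted at $r$
with the loop added. If the out-tree has at least one arc, it has the same leaves
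as $F$. Apply Theorem~\ref{thm:functional} as follows.
\begin{itemize}
\item \emph{Path.} Guess $r$ and take $(\ell,p)=(k+1,1)$. An out-tree with one
leaf is a path. \textsc{Hamiltonian Path} is the case $k=n-1$.
\item \emph{Outbranching.} Use the given $r$ and take $(\ell,p)=(n,k)$.
\item \emph{Spanning tree.} Guess a leaf $r$ and its tree edge, and delete the
other edges at $r$ before adding the loop. Every spanning tree now has $r$ as a
leaf, and its other leaves are those of the corresponding out-tree. Take
$(\ell,p)=(n,k-1)$.
\end{itemize}
These changes preserve the tree decomposition.

\subsection{Maximum Full Degree Spanning Tree}

\defproblem{Maximum Full Degree Spanning Tree}{An undirected graph $G$ and an
integer $k$.}{Is there a spanning tree in which at least $k$ vertices keep all
their edges?}

There are two labels, \emph{full} and \emph{free}, each with one pin $a_v$. A
fixed vertex $r$ must ground $a_r$. An edge $uv$ must wire $a_u$ to $a_v$ if it
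has a full end, and may do so otherwise. A valid configuration is a spanning tree
together with a set of vertices that keep all their edges. Count the full
vertices and apply Corollary~\ref{cor:decision}. The base is $2+2=4$.

\subsection{Graph Metric TSP}

\defproblem{Graph Metric TSP}{An undirected graph $G$ and an integer $k$.}{Is
there a closed walk of length at most $k$ through all vertices?}

For $\mu\colon E\to\{0,1,2\}$ let $|\mu|=\sum_e\mu(e)$, and let $d_\mu(v)$ be the
number of edges $e$ at $v$ with $\mu(e)=1$. By Euler's theorem, the walk exists
if and only if some $\mu$ with $|\mu|\le k$ has all $d_\mu(v)$ even and has a
spanning tree in its support. Larger multiplicities are not needed, since they
can be lowered by two.

There is one label, with pins $a_v$ and $b_v$, so the base is $2^2=4$. A fixed
vertex $r$ must ground $a_r$, and every vertex $v$ may ground $b_v$. An edge
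$e=uv$ picks $\mu(e)\in\{0,1,2\}$, with weight $(z_1x_e)^{\mu(e)}$. If
$\mu(e)\ge1$, it may wire $a_u$ to $a_v$, which multiplies the weight by $y_e$.
If $\mu(e)=1$, it may also ground $b_u$, $b_v$ or both.

A configuration is valid when the edges that wire $a$-pins form a spanning tree
$T$, and each $b_v$ is grounded by exactly one of the $1+d_\mu(v)$ sites able to
do so. Hence
\[
 P=\sum_{\mu}\ \sum_{T\subseteq\operatorname{supp}\mu}
   z_1^{|\mu|}\prod_{e\in E}x_e^{\mu(e)}\prod_{e\in T}y_e
   \prod_{v\in V}\bigl(1+d_\mu(v)\bigr).
\]
Modulo two, the last product is $1$ if all $d_\mu(v)$ are even, and $0$
otherwise. Distinct pairs $(\mu,T)$ have distinct monomials. So the walk exists
if and only if $z_1^j$ occurs in $P$ for some $j\le\min(k,2|E|)$, which
Theorem~\ref{thm:scheme} decides. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:conclusions}

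The tree decomposition was used only to evaluate the sum~\eqref{eq:sum}. Any
other way of evaluating it applies to all the problems at once.

\begin{proof}[Proof of Corollary~\ref{cor:td}]
Attach each factor $\varphi_e$ to the deepest vertex of $e$ in the elimination
forest. For a vertex $v$ and states $s$ of its proper ancestors, define
\[
 Z_v(s)=\sum_{s_v\in Q}\ \prod_{e\text{ attached to }v}\varphi_e(s,s_v)
        \prod_{c\text{ child of }v}Z_c(s,s_v).
\]
By distributivity, \eqref{eq:sum} is the product of the values $Z_v$ over the
roots $v$. Plain recursion uses polynomial space and calls each vertex at most
$q^{d-1}$ times. Use it in place of Lemma~\ref{lem:elim}. Our reductions only add
loops and delete edges, so they preserve the elimination forest.
\end{proof}

We have not tried to keep the polynomial factors small, and the lower bounds of
\cite{cc} are outside the scope of this paper. Two questions raised there take a
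concrete form here.
\begin{itemize}
\item Can Corollary~\ref{cor:decision} be derandomized without increasing the
base $q$?
\item The directed base $6$ comes from the second pin of an inner vertex in
Section~\ref{sec:functional}. Is there a scheme of smaller base for the directed
problems?
\end{itemize}

\end{document}
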